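\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\lra}{\longrightarrow}

\title[The variety of planes of a cubic fivefold]{The cotangent bundle and the Gauss map of the variety of planes of a cubic fivefold}
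\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Mboro's theorems on the surface $F_2(X)$ of planes of a cubic $5$-fold. The cotangent bundle exact sequence follows from Serre duality on the planes themselves. The Gauss map is an embedding because each tangent space of $F_2(X)$ is a pencil of symmetric tensors from which the plane can be read off. The last section proves that the Albanese map is injective. No machine computation is used, and no generality assumption is made beyond smoothness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Clemens and Griffiths \cite{CG} studied the intermediate Jacobian of a cubic $3$-fold through its surface of lines, whose tangent bundle they identified with the tautological bundle. For a cubic $5$-fold, the corresponding object is the surface of planes.

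Let $V$ be a complex vector space of dimension $7$, and let $X\subset\mathbb P^6$ be a smooth cubic in the space of lines of $V$. We regard its equation $f\in\Sym^3V^*$ as a symmetric trilinear form. On $G=G(3,V)$ we have the tautological sequence
$$0\lra\cU\lra V\otimes\cO_G\lra\cW\lra0$$
and the Pl\"ucker line bundle $\cO(1)=\det\cU^*$. The variety of planes $F=F_2(X)\subset G$ is the zero scheme of the section of $\Sym^3\cU^*$ defined by $f$. For $P\in F$, we write $\langle P\rangle\subset V$ for the fibre of $\cU$. The universal plane is denoted by $\cP$, with projections $p\colon\cP\to F$ and $q\colon\cP\to X$. \emph{Throughout, $F$ is assumed to be a smooth irreducible surface.} Collino proved that this holds for general $X$, and established the following.

\begin{theorem}[Collino \cite{Col}]\label{thm:collino}
For general $X$, the map $q_*p^*\colon H^3(F,\mathbb Q)\to H^5(X,\mathbb Q)\simeq\mathbb Q^{42}$ is an isomorphism.
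\end{theorem}

The conclusion then holds under our standing assumption, since $q_*p^*$ is a morphism of local systems on the connected open set of cubics for which $X$ is smooth and $F$ is a smooth surface. In particular, $h^1(\cO_F)=21$.

This note gives new proofs of the two theorems on $F$ in Mboro's paper \cite[Theorems 1.2 and 1.3]{Mbo}. His results on osculating planes of cubic $4$-folds are a separate matter and are not treated here. Section~\ref{sec:cot} proves the first theorem. In the notation of \cite{Mbo}, $\cU^*=\mathcal E_3$ and $\cW=\mathcal Q_3^*$.

\begin{theorem}\label{thm:cot}
There is an exact sequence of vector bundles
\begin{equation}\label{eq:cot}
0\lra\cW|_F\lra\Sym^2\cU^*|_F\lra\Omega_F\lra0,
\end{equation}
whose first map is given at $P\in F$ by $v\mapsto f(v,\cdot,\cdot)|_{\langle P\rangle}$.
\end{theorem}

The original proof maps $F$ to the variety of lines of a hyperplane section of $X$, analyses the singularities of this map, and uses the theorem of Iliev and Manivel \cite{IM} that its image is Lagrangian. Ours needs only the normal bundle sequence of a plane and its exterior square.

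Let $\alb\colon F\to\Alb(F)$ be the Albanese map. The Gauss map $\mathcal G$ sends a smooth point of $\alb(F)$ to its tangent plane, translated to the origin. It takes values in $G(2,H^0(\Omega_F)^*)$. Sections~\ref{sec:gauss} and~\ref{sec:alb} prove the second theorem.

\begin{theorem}\label{thm:gauss}
The Albanese map of $F$ is an embedding, so $\mathcal G$ is defined everywhere. The map $\mathcal G$ is an embedding as well. Its composition with the Pl\"ucker embedding is the degree $3$ Veronese embedding of $F\subset\mathbb P^{34}$, given by the complete linear system $|\cO_F(3)|$, followed by a linear projection.
\end{theorem}

In \cite{Mbo}, this is derived from three computer-assisted tables of cohomology groups and a study of the quadrics through two planes. Here the Gauss map is handled by exhibiting a left inverse. The injectivity of $\alb$ takes more work. It is deduced in \cite[Proposition 3.5]{Mbo} from the injectivity of the Gauss map on $F$, but that inference leaves open the possibility of two branches of $\alb(F)$ meeting with different tangent planes. We exclude this with the divisor of incident planes and a few cases of Bott's theorem, checked by hand. Theorem~\ref{thm:collino} is needed only for this step and for Remark~\ref{rem:onto}.

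\begin{remark}
The Veronese embedding has to be taken with the complete system $|\cO_F(3)|=|K_F|$, which is the one used in the argument of \cite{Mbo}. With only the restrictions of cubic forms on $\mathbb P^{34}$, the last assertion would be false; see Remark~\ref{rem:veronese}.
\end{remark}

Several of our tools come from earlier work. Combining normal bundle sequences with Serre duality is the classical way to compute infinitesimal Abel--Jacobi maps (see \cite{CG,Wel}), and Collino already proved that $\alb$ is an immersion for general $X$. Comparing $\Alb$ with $\Pic^0$ through an incidence divisor goes back to \cite{CG}. Bott's theorem is applied to Koszul resolutions of varieties of linear spaces in \cite{DM} and \cite{Jia}, and the latter also studies multiplication maps. The description of $H^1(\cO_F)$ that we reprove along the way is part of \cite[Theorem 3.1]{Mbo}. For more recent work on $F$, see \cite{Fen} and \cite{Liu}.

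\section{Cotangent bundle exact sequence}\label{sec:cot}

We fix a generator of $\det V$, so that $\det\cW\simeq\det\cU^*$. We omit restrictions to $F$ from the notation, and write $h$ for the pull-back to $\cP$ of the hyperplane class of $X$.

\begin{proof}[Proof of Theorem \ref{thm:cot}]
The normal bundles of the planes in $X$ form a rank $3$ bundle $N$ on $\cP$, defined by
\begin{equation}\label{eq:normal}
0\lra N\lra p^*\cW(h)\lra\cO_\cP(3h)\lra0.
\end{equation}
At a point $[x]\in P$, the second map is $v\mapsto f(v,x,x)$. It is surjective because $X$ is smooth. Its direct image $\cW\otimes\cU^*\to\Sym^3\cU^*$ is, up to a factor $3$, the derivative of the section defining $F$. As $F$ is smooth of the expected dimension, this derivative is surjective with kernel $T_F$. Thus $p_*N=T_F$ and $R^ip_*N=0$ for $i>0$.

Twisting \eqref{eq:normal} by $-h$ and pushing forward gives
$$\Coker\bigl(\cW\to\Sym^2\cU^*\bigr)\simeq R^1p_*\bigl(N(-h)\bigr),$$
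where the map on the left is the one in the theorem. The exterior square of \eqref{eq:normal}, twisted by $-4h$, is
$$0\lra(\wedge^2N)(-4h)\lra(p^*{\wedge^2}\cW)(-2h)\lra N(-h)\lra0.$$
Since $\cO_{\mathbb P^2}(-2)$ has no cohomology, it yields
$$R^1p_*\bigl(N(-h)\bigr)\simeq R^2p_*\bigl((\wedge^2N)(-4h)\bigr).$$
Now $\det N=(p^*\det\cW)(h)$ and $\omega_{\cP/F}=(p^*\det\cU^*)(-3h)$, so
$$(\wedge^2N)(-4h)\simeq N^*\otimes(\det N)(-4h)\simeq N^*\otimes\omega_{\cP/F}.$$
By relative Serre duality, $R^2p_*$ of this bundle is $(p_*N)^*=\Omega_F$.

The cokernel of $\cW\to\Sym^2\cU^*$ is therefore $\Omega_F$. The three bundles have ranks $4$, $6$ and $2$, so the map is injective on every fibre.
\end{proof}

\section{Gauss map of $F_2(X)$}\label{sec:gauss}

The \emph{support} of a tensor $\eta\in\Sym^2V$ is the image of the associated map $V^*\to V$. The support $\supp\Lambda$ of a subspace $\Lambda\subset\Sym^2V$ is the sum of the supports of its elements. It is the smallest subspace $S\subset V$ with $\Lambda\subset\Sym^2S$. We let
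$$J^\perp=\Ker\bigl(\Sym^2V\to V^*,\ vw\mapsto f(v,w,\cdot)\bigr)$$
be the annihilator of the partial derivatives of $f$.

\begin{lemma}\label{lem:supp}
If $\Lambda\subset J^\perp$ has dimension $2$, then $\dim\supp\Lambda\geq3$.
\end{lemma}

\begin{proof}
Otherwise $\Lambda$ is a pencil of binary quadratic forms, so it contains a non-zero square $v^2$. Then $f(v,v,\cdot)=0$, and $[v]$ is a singular point of $X$.
\end{proof}

\begin{proposition}\label{prop:gauss}
The differential of $\alb$ is everywhere injective, and
$$\gamma\colon F\lra G\bigl(2,H^0(\Omega_F)^*\bigr),\qquad P\longmapsto d\alb(T_PF),$$
is an embedding. Its composition with the Pl\"ucker embedding is the embedding by $|\cO_F(3)|$ followed by a linear projection.
\end{proposition}

\begin{proof}
By \eqref{eq:cot}, we have surjections $\Sym^2V^*\otimes\cO_F\to\Sym^2\cU^*\to\Omega_F$. Hence $\Omega_F$ is globally generated, which is the first assertion. Let $\pi\colon H^0(\Omega_F)^*\to\Sym^2V$ be the transpose of the induced map on global sections. Dualising \eqref{eq:cot}, we see that $\pi$ maps $\gamma(P)$ isomorphically onto
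$$\{\eta\in\Sym^2\langle P\rangle : f(\eta,v)=0\text{ for all }v\in V\}=\Sym^2\langle P\rangle\cap J^\perp.$$
Lemma~\ref{lem:supp} now gives
$$\supp\pi(\gamma(P))=\langle P\rangle.$$

Consider the locally closed subvariety of $G(2,H^0(\Omega_F)^*)$ on which $\supp\pi(\Lambda)$ has dimension $3$. There $\supp\pi(\Lambda)$ is the image of a bundle map $\Lambda\otimes V^*\to V$ of constant rank, so it defines a morphism to $G$. The composition of $\gamma$ with this morphism is the inclusion $F\subset G$. Thus $\gamma$ is injective with injective differential. As $F$ is projective, $\gamma$ is an embedding.

Finally, the composition of $\gamma$ with the Pl\"ucker embedding is defined by the map $\wedge^2H^0(\Omega_F)\to H^0(K_F)$, whose image generates $K_F$. Taking determinants in \eqref{eq:cot} gives $K_F\simeq\cO_F(4-1)=\cO_F(3)$, and the last assertion follows.
\end{proof}

\begin{remark}\label{rem:onto}
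The projection is onto the whole Pl\"ucker space; that is, $\wedge^2H^0(\Omega_F)\to H^0(K_F)$ is injective (compare \cite[Theorem 3.1]{Mbo}). Indeed, the monodromy group of $H^1(F,\mathbb C)\simeq H^5(X,\mathbb C)$ is Zariski dense in the symplectic group \cite{Bea}, so the primitive part of $\wedge^2H^1(F,\mathbb C)$ is irreducible. It contains $\wedge^2H^0(\Omega_F)$, on which the cup product is non-zero. The cup product is therefore injective on it.
\end{remark}

\section{Albanese map of $F_2(X)$}\label{sec:alb}

It remains to prove that $\alb$ is injective. For a subspace $\Lambda\subset H^1(\cO_F)$, put
$$\Ann(\Lambda)=\{\beta\in H^0(\cO_F(1)) : \eta\beta=0\text{ in }H^1(\cO_F(1))\text{ for all }\eta\in\Lambda\}.$$

\begin{proposition}\label{prop:ann}
The restriction map $\wedge^3V^*\to H^0(\cO_F(1))$ is an isomorphism. If $\Lambda\subset H^1(\cO_F)$ has dimension $2$, then $\dim\Ann(\Lambda)\leq4$.
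\end{proposition}

We use the following consequence of Bott's theorem (see \cite[Section 4.1]{Wey} or \cite[Section 1]{Jia}). Let $\Gamma^\lambda$ be the Schur functor of $\lambda=(\lambda_1\geq\lambda_2\geq\lambda_3)$. Then $H^j(G,\Gamma^\lambda\cU(k))$ vanishes unless $j\in\{0,4,8,12\}$, and
\begin{equation}\label{eq:bott}
H^0\neq0\Rightarrow\lambda_1\leq k,\qquad H^4\neq0\Rightarrow\lambda_2\leq k+1,\qquad H^8\neq0\Rightarrow\lambda_3\leq k+2.
\end{equation}
Moreover, $H^4(G,\Gamma^\lambda\cU)=\Gamma^{(\lambda_1-4,1,1,1,1,\lambda_2,\lambda_3)}V$ if $\lambda_1\geq5$ and $\lambda_2\leq1$.

\begin{proof}[Proof of Proposition \ref{prop:ann}]
The Koszul resolution $\cK$ of $\cO_F$ gives spectral sequences
$$E_1^{-i,j}(k)=H^j\bigl(G,(\wedge^i\Sym^3\cU)(k)\bigr)\Longrightarrow H^{j-i}(\cO_F(k)),\qquad0\leq i\leq10.$$
We only need $k=0$ and $k=1$.

(1) \emph{Vanishing.} The exponents of one variable in the ten cubic monomials in $x,y,z$ are $3,2,2,1,1,1,0,0,0,0$. If $\Gamma^\lambda$ occurs in $\wedge^i\Sym^3$, then $\lambda_1+\lambda_2+\lambda_3=3i$, and each entry of $\lambda$ lies between the sum of the $i$ smallest of these numbers and the sum of the $i$ largest. Hence
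$$\lambda_2\geq3\ \text{ for }i=4,5,\qquad\lambda_3\geq3\ \text{ for }i=7,\qquad\lambda_3\geq5\ \text{ for }i=8,9,$$
with the one possible exception $\lambda=(8,2,2)$ for $i=4$. That weight space is spanned by $x^3\wedge x^2y\wedge x^2z\wedge xyz$, which is not killed by $y\,\partial/\partial z$. So $(8,2,2)$ is not a highest weight.

By \eqref{eq:bott}, for $k=0,1$, the terms $E_1^{-1,0}$, $E_1^{-5,4}$, $E_1^{-9,8}$, $E_1^{-4,4}$ and $E_1^{-8,8}$ vanish. These are all the possible terms of total degree $-1$ or $0$ other than $E_1^{0,0}$. This proves the first assertion. It also shows that no non-zero differential arrives at the position $(-3,4)$. Therefore $E_\infty^{-3,4}(k)$, which is the lowest step of the filtration of $H^1(\cO_F(k))$, is a subspace of $E_1^{-3,4}(k)$. For $k=0$, the only other possible term of total degree $1$, namely $E_1^{-7,8}$, vanishes too. Thus
$$H^1(\cO_F)=\Ker\bigl(d_1\colon E_1^{-3,4}(0)\to E_1^{-2,4}(0)\bigr).$$

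(2) \emph{The space $H^1(\cO_F)$.} For $i=3$, the inequality $\lambda_2\leq1$ forces $\lambda=(7,1,1)$. This occurs exactly once, with highest weight vector $x^3\wedge x^2y\wedge x^2z$, and the corresponding summand is $(\Sym^6\cU)(-1)$. Also $\wedge^2\Sym^3=\Gamma^{(5,1,0)}\oplus\Gamma^{(3,3,0)}$. Hence, as representations of $\mathrm{SL}(V)$,
$$E_1^{-3,4}(0)=H^4\bigl(G,(\Sym^6\cU)(-1)\bigr)=\Sym^2V,\qquad E_1^{-2,4}(0)=V^*.$$
The map $d_1$ depends linearly and equivariantly on $f$. As $\Sym^3V^*$ occurs once in $\Sym^2V^*\otimes V^*$, it is a multiple of the contraction with $f$. The multiple is non-zero since $h^1(\cO_F)=21<28$. So $H^1(\cO_F)=J^\perp$.

(3) \emph{Multiplication.} Suppose that $\eta\in J^\perp$ and $\beta\in\wedge^3V^*$ satisfy $\eta\beta=0$ in $H^1(\cO_F(1))$. Multiplication by $\beta$ is a morphism of complexes $\cK\to\cK(1)$. By step (1), the product therefore vanishes in $E_1^{-3,4}(1)$, hence in its direct summand $H^4(G,\Sym^6\cU)$.

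We compute this product on the flag variety $\Fl(2,3,V)$. Let $\cL\subset\cU$ be the tautological rank $2$ subbundle, and let $\cM=\cU/\cL$. The derived direct image on $G$ of $\cM^{7-k}\otimes(\det\cL)^{1-k}$ is $(\Sym^6\cU)(k-1)$. Over $G(2,V)$, the flag variety is the $\mathbb P^4$-bundle of lines in $V/\cL$, with tautological subbundle $\cM$. Serre duality on its fibres gives, for $k=0,1$,
$$H^4\bigl(G,(\Sym^6\cU)(k-1)\bigr)=H^0\bigl(G(2,V),\Sym^{2-k}(V/\cL)\otimes(\det\cL)^{-k}\bigr).$$
On the fibre over $\langle u,u'\rangle\in G(2,V)$, the section $\beta$ is the linear form $\beta(u,u',\cdot)$, and multiplication by it becomes contraction with it.

Choose a basis $(e_i)$ of $V$ in which $\eta=e_1^2+\dots+e_r^2$. Taking $u=e_a$ and $u'=e_b$ with $a\neq b$, we obtain
$$\sum_{i\leq r}\beta(e_a,e_b,e_i)\,e_i\equiv0\pmod{\langle e_a,e_b\rangle}.$$
Since $\beta$ is alternating, it follows that $\beta(e_a,e_b,e_i)=0$ for all $a,b$ and all $i\leq r$. So $\beta$ is killed by contraction with every vector of $\supp\eta$. Consequently $\Ann(\Lambda)\subset\wedge^3(\supp\Lambda)^\perp$. By Lemma~\ref{lem:supp}, this space has dimension at most $\binom43=4$.
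\end{proof}

Together with Proposition~\ref{prop:gauss}, the next result completes the proof of Theorem~\ref{thm:gauss}. Indeed, it makes $\alb$ an embedding, and then $\mathcal G=\gamma\circ\alb^{-1}$.

\begin{proposition}\label{prop:inj}
The map $\alb$ is injective.
\end{proposition}

\begin{proof}
Let $P,P'\in F$ satisfy $\alb(P)=\alb(P')$.

(1) \emph{The incidence locus.} On $F\times F$, the wedge product $\det\cU\boxtimes\det\cU\to\wedge^6V$ has seven components $\sigma_1,\dots,\sigma_7\in H^0(\cO(1,1))$. Their common zero set is the locus $I$ of pairs of planes that meet. For any $R\in F$, their restrictions to $\{R\}\times F$ span the $4$-dimensional subspace
$$B_R=\wedge^3\langle R\rangle^\perp\subset\wedge^3V^*=H^0(\cO_F(1)),$$
and $B_R$ determines $R$. In particular, $I\neq F\times F$.

(2) \emph{Choice of a divisor.} A divisor $D$ on $F\times F$ defines a morphism $F\to\Pic(F)$, $R\mapsto\cO(D)|_{\{R\}\times F}$, which factors through $\alb$. Its differential $\delta_D\colon T_PF\to H^1(\cO_F)$ at $P$ is additive in $D$. We claim that $\delta_D$ is injective for some reduced divisor $D\subset I$.

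The class $(p\times p)_*(q\times q)^*[\Delta_X]$ has codimension $1$ in $F\times F$. The refined pull-back of $\Delta_X$ is supported on $\cP\times_X\cP$ (see \cite[Chapters 6 and 8]{Ful}), so this class is represented by a divisor $Z=\sum m_iD_i$ with distinct prime divisors $D_i\subset I$. It acts on cohomology by
$$H^3(F,\mathbb Q)\xrightarrow{\ q_*p^*\ }H^5(X,\mathbb Q)\xrightarrow{\ p_*q^*\ }H^1(F,\mathbb Q).$$
The first map is an isomorphism by Theorem~\ref{thm:collino}, and the second is its transpose. So $Z$ induces an isogeny $\Alb(F)\to\Pic^0(F)$. By Proposition~\ref{prop:gauss}, $\delta_Z$ is injective.

The map $(n_i)\mapsto\wedge^2\bigl(\sum n_i\delta_{D_i}\bigr)$ is homogeneous quadratic, and it is non-zero at $(m_i)$. It is therefore non-zero at a coordinate vector or at a sum of two distinct coordinate vectors. The claim follows, with $D=D_i$ or $D=D_i+D_j$. Let $\Lambda\subset H^1(\cO_F)$ be the $2$-dimensional image of $\delta_D$.

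(3) \emph{Conclusion.} As $D$ is reduced and contained in $I$, we can write $\sigma_i=\tau\alpha_i$, where $\tau$ is the equation of $D$ and $\alpha_i\in H^0(\cO(1,1)(-D))$. Since $\alb(P)=\alb(P')$, the restrictions of $\cO(D)$ to $\{P\}\times F$ and to $\{P'\}\times F$ can be identified with a single line bundle $L$. Let $s,s'\in H^0(L)$ be the two restrictions of $\tau$. Let $A,A'\subset H^0(L^{-1}(1))$ be the spans of the corresponding restrictions of the $\alpha_i$. Then
$$sA=B_P,\qquad s'A'=B_{P'}.$$
In particular, $s$ and $s'$ are non-zero, and $A$ and $A'$ have dimension $4$.

Consider the first-order deformation of a line bundle given by a class $\eta\in H^1(\cO_F)$. A section extends to it if and only if its product with $\eta$ vanishes. The section $s$ and the elements of $A$ are restrictions of sections on $F\times F$. Hence they extend to the deformations of $L$ and $L^{-1}(1)$ obtained by moving $P$, whose classes run through $\Lambda$ in both cases. Thus $\Lambda$ annihilates both $s$ and $A$, and
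$$sA,\ sA',\ s'A\ \subset\ \Ann(\Lambda).$$
These three spaces have dimension $4$, so they coincide by Proposition~\ref{prop:ann}. From $sA=sA'$ we get $A=A'$. Then
$$B_{P'}=s'A'=s'A=sA=B_P,$$
and so $P=P'$.
\end{proof}

\begin{remark}\label{rem:veronese}
No non-zero product $\omega\wedge\omega'$ of holomorphic $1$-forms on $F$ is the restriction of a section $g\in H^0(G,\cO(3))$. This is why Theorem~\ref{thm:gauss} is stated with the complete linear system.

To see this, let $\cK_m\subset\cK$ be the subcomplex formed by the $\wedge^i\Sym^3\cU$ with $i\leq m$. By step (1) of the proof of Proposition~\ref{prop:ann}, the classes $\bar\omega,\bar\omega'\in H^1(\cO_F)$ come from $\mathbb H^1(\cK_3)$. The exterior product $\cK_3\otimes\cK_3\to\cK_6$ lifts the multiplication of $\cO_F$, so $g\,\bar\omega\,\bar\omega'\in H^2(K_F)$ comes from $\mathbb H^2(\cK_6(3))$. Now the projection
$$\cK(3)\lra(\wedge^{10}\Sym^3\cU)(3)[10]=K_G[10]$$
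kills $\cK_6(3)$. It also induces an isomorphism $H^2(K_F)\simeq H^{12}(K_G)$, Serre dual to $H^0(\cO_G)\simeq H^0(\cO_F)$. Hence $g\,\bar\omega\,\bar\omega'=0$. On the other hand, $\int_F\omega\wedge\omega'\wedge\bar\omega\wedge\bar\omega'\neq0$ whenever $\omega\wedge\omega'\neq0$.
\end{remark}

\end{document}
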